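\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Ver}{\operatorname{Ver}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Norm}{\operatorname{N}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gb}{\mathfrak b}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gp}{\mathfrak p}
\newcommand{\gP}{\mathfrak P}
\newcommand{\gac}{{\overline{\mathfrak a}}}
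\newcommand{\gmc}{{\overline{\mathfrak m}}}
\newcommand{\gpc}{{\overline{\mathfrak p}}}
\newcommand{\cO}{{\mathcal O}}

\title{CM elliptic directions and the Cartier operator\\
(a short proof of a theorem of Gonz\'alez and Lario)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f\in S_2(\Gamma_1(N))$ be a newform with complex multiplication.
Gonz\'alez and Lario described, by means of one-cocycles, the cusp forms that
come from differentials on elliptic quotients of the abelian variety of $f$
over the CM field. We give a short proof of their theorem. The Cartier operator
shows how the Galois group acts on such a form, and the rest is linear algebra.
We need neither the Eichler--Shimura congruence, nor the main theorem of
complex multiplication, nor Faltings's isogeny theorem. We also show that for
certain forms with non-trivial Nebentypus a Hecke character in the original
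statement has to be replaced by its conjugate, and we determine exactly when.
\end{abstract}

\section{Introduction}

Let $\Qbar$ be the field of algebraic numbers in $\C$, and let $J_1(N)$ be the
jacobian of $X_1(N)$. As in \cite{GL}, we work with the model over $\Q$ for
which a differential $h\,dq/q$, with $h\in S_2(\Gamma_1(N))$, is rational over
a number field exactly when the Fourier coefficients of $h$ lie in that field.
We write $h$ for this differential, and call it \emph{normalized} if its first
coefficient is~$1$. The differentials of an elliptic quotient of $J_1(N)$ pull
back to a line of cusp forms, called an \emph{elliptic direction}.

Shimura \cite{Sh71} proved that the abelian variety $A_f$ of a newform $f$ with
complex multiplication (CM) is isogenous over $\C$ to a power of an elliptic
curve. Gonz\'alez and Lario described the elliptic directions first without CM
\cite{GL01}, and then with CM \cite[Theorem~1.3]{GL}. A later account of
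modular parametrizations of CM curves is in \cite[\S4]{KW}. Our aim is a
simpler proof of the theorem of \cite{GL}, together with everything needed to
state it.

Let $K\subset\Qbar$ be an imaginary quadratic field with discriminant $\Delta$
and quadratic character~$\chi$, and put $G_K=\Gal(\Qbar/K)$. Write $I(\gm)$ for
the group of fractional ideals of $K$ prime to $\gm$. By a Hecke character we
mean a homomorphism $\psi\colon I(\gm)\to\Qbar^*$ with $\psi((\alpha))=\alpha$
for $\alpha\equiv1 \bmod^*\gm$. We fix a primitive one. Then
$$
f=\sum_{(\ga,\gm)=1}\psi(\ga)\,q^{\Norm(\ga)}=\sum_{n\ge1}a_nq^n ,
$$
summed over integral ideals, is a newform of weight two, level
$N=|\Delta|\Norm(\gm)$ and Nebentypus $\varepsilon(n)=\chi(n)\psi((n))/n$. All
newforms of weight two with CM by $K$ arise in this way (see \cite{Ri}). Let
$E_f$ be the field generated by the $a_n$, and let $E\supseteq K$ be the field
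generated by the values of $\psi$. Put $d=[E:K]$ and let $\Phi$ be the set of
$K$-embeddings $E\to\Qbar$. Finally, let $V$ be the $\Qbar$-span of the forms
${}^\sigma f$, $\sigma\in\Phi$.

The paper is organized as follows. Section~2 recalls the abelian variety on
which everything takes place.

\begin{theorem}\label{thmA}
There is a quotient $A$ of $A_f$ over $K$, with connected kernel, such that
$\Omega^1(A_{/\Qbar})=V$. There is an embedding
$\iota\colon E\to\End^0_K(A)$ with
$\iota(x)^*({}^\sigma f)={}^\sigma x\cdot{}^\sigma f$ for all $x\in E$ and
$\sigma\in\Phi$. Over $\C$, the variety $A$ is isogenous to $(\C/\cO_K)^d$.
\end{theorem}

We call a non-zero $h\in V$ \emph{elliptic} if $h=\pi^*\omega$, where $\pi$ is a
homomorphism over $\Qbar$ from $A$ to some elliptic curve and $\omega$ is a
regular differential on that curve.

Let $\psi_c(\ga)=\overline{\psi(\gac)}$, a Hecke character of conductor $\gmc$.
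In Theorems~\ref{thmB} and~\ref{thmC}, the symbol $\psi'$ stands for either of
the following characters of $I(\gmc)$:
\begin{equation}\label{choice}
\begin{array}{ll}
\psi'=\psi_c\,, & \text{which is always allowed;}\\[2pt]
\psi'=\psi\,, & \text{which is allowed if $\gm=\gmc$ and $\psi/\psi_c$ has
values in $K$.}
\end{array}
\end{equation}
The group $P=\{\ga\in I(\gmc)\colon\psi'(\ga)\in K\}$ is the same for both
choices, and it contains the ray modulo $\gmc$. Let $L/K$ be its class field,
so that the Artin map identifies $I(\gmc)/P$ with $\Gal(L/K)$. Ideals act on
$L$ and on $L[[q]]$ through this map, a prime acting as the arithmetic
Frobenius. A one-cocycle is a map $\lambda\colon I(\gmc)\to L^*$ with
$\lambda(\ga\gb)=\lambda(\ga)\,{}^\ga\lambda(\gb)$. Let $[A]$ be the set of
one-cocycles that agree with $\psi'$ on~$P$. In Section~3 we find the Galois
action on elliptic forms, and deduce:

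\begin{theorem}\label{thmB}
With this notation:
\begin{itemize}
\item[(i)] $A$ is isogenous over $L$ to $C^d$ for an elliptic curve $C_{/L}$
with $\End_L(C)\simeq\cO_K$. For any such $C$, every elliptic direction in $V$
is attached to some $\pi\in\Hom_L(A,C)$.
\item[(ii)] $L$ is the smallest extension of $K$ over which all endomorphisms
of $A$ are defined, and $\End_K^0(A)=\iota(E)$.
\item[(iii)] $[A]$ is non-empty and is a single class in $H^1(I(\gmc),L^*)$.
\end{itemize}
\end{theorem}

For $\lambda\in[A]$ and $\sigma\in\Phi$, put
$$
g_\sigma(\lambda)=\sum_{\ga\in I(\gmc)/P}
\frac{{}^{\ga^{-1}}\lambda(\ga)}{{}^\sigma\psi'(\ga)}\,,\qquad
\tr_\Phi(\lambda)=\sum_{\sigma\in\Phi}g_\sigma(\lambda)\,,\qquad
h_\lambda=\frac1{[L:K]}\sum_{\sigma\in\Phi}g_\sigma(\lambda)\,{}^\sigma f\,.
$$
The first sum makes sense because replacing $\ga$ by $\ga\gb$, with $\gb\in P$,
multiplies both numerator and denominator by $\psi'(\gb)$. The main theorem is
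proved in Section~4.

\begin{theorem}\label{thmC}
Let $C$ be as in Theorem~\ref{thmB}.
\begin{itemize}
\item[(1)] The first Fourier coefficient of an elliptic form is non-zero.
\item[(2)] For a normalized $h\in S_2(\Gamma_1(N))$, the following are
equivalent:
\begin{itemize}
\item[(i)] $h$ spans the elliptic direction of some $\pi\in\Hom_L(A,C)$;
\item[(ii)] $h=h_\lambda$ for some $\lambda\in[A]$ with
$\tr_\Phi(\lambda)=[L:K]$.
\end{itemize}
\item[(3)] When they hold, $\lambda$ is unique, one has
$\iota(\psi'(\ga))^*h={}^{\ga^{-1}}\lambda(\ga)\,{}^{\ga^{-1}}h$ for all
$\ga\in I(\gmc)$, and
$$
h=\sum_{(\ga,\gm)=1}\frac{\Norm(\ga)}{\lambda(\gac)}\,q^{\Norm(\ga)}
\ \text{ if }\psi'=\psi_c\,,\qquad
h=\sum_{(\ga,\gm)=1}{}^{\ga^{-1}}\lambda(\ga)\,q^{\Norm(\ga)}
\ \text{ if }\psi'=\psi\,.
$$
The elliptic directions in $V$ are exactly the lines spanned by $\iota(x)^*h$,
$x\in E^*$.
\end{itemize}
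\end{theorem}

In \cite{GL} this is stated with $\psi'=\psi_c$ if $K\subseteq E_f$, and with
$\psi'=\psi$ if $K\not\subseteq E_f$. The second choice is not always allowed
by \eqref{choice}. In Section~5 we show that our restriction cannot be removed.

\begin{theorem}\label{thmD}
Assume $K\not\subseteq E_f$. Then $\gm=\gmc$, and $\psi$ and $\psi_c$ define
the same $L$ and $[A]$. The choice $\psi'=\psi$ is allowed if and only if
$\varepsilon(\Norm(\ga))=\pm1$ for all integral ideals $\ga$ prime to~$N$. If
it is not allowed, then none of the normalized forms $h_\lambda$ computed with
$\psi$ in place of $\psi'$ is elliptic. This happens for $N=49$ and
$\varepsilon$ of order~$3$.
\end{theorem}

Thus Theorem~\ref{thmC} applies to every CM newform of weight two. It gives
\cite[Theorem~1.3]{GL} as stated whenever that statement is true, and corrects
it in the remaining cases. Forms with trivial Nebentypus, such as those of
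Gross's curves $A(p)$, are not affected.

The proof in \cite{GL} begins with the curve $C$. It computes the Frobenius of
$A$ from the Eichler--Shimura congruence, constructs $C$ with a prescribed
Gr\"ossencharacter, and compares $A$ with $C^d$ by Faltings's theorem. The
cocycles then come from the main theorem of complex multiplication, and
(ii)$\Rightarrow$(i) requires the determination of the image of a projector on
$L$. We omit all of these steps and begin with the cusp form. The regular
differentials of an elliptic curve form a line, so modulo $p$ an elliptic form
is an eigenvector of the Cartier operator. This forces a Galois equivariance,
condition \eqref{R} below. The lines satisfying \eqref{R} lie in a single
$E^*$-orbit, so all of them are elliptic. Both $C$ and $\lambda$ are then read
off from~\eqref{R}.

Besides the basic theory of newforms and abelian varieties, we use only class
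field theory, the Chebotarev theorem, and the classical facts listed at the
start of Section~3. The material of Section~2 is due to Shimura and to
Gonz\'alez and Lario. The character sum in Section~4 is also taken from
\cite{GL}, and the average used there is the usual one from the proof of
Hilbert's Theorem~90.

\section{The quotient $A$ and its differentials}

Some power of any $\ga\in I(\gm)$ has a generator $\equiv1\bmod^*\gm$. Hence
\begin{equation}\label{basic}
\psi(\ga)\,\cO_E=\ga\,\cO_E\,,\qquad
\psi(\ga)\,\psi_c(\gac)=|\psi(\ga)|^2=\Norm(\ga)\,.
\end{equation}
So the values of $\psi'$ generate $E$, and $\psi'(\ga)\cO_E=\ga\cO_E$. Since
these values form a group, they span $E$ as a $K$-vector space. The argument
for the next lemma is that of \cite[Lemma~2.1]{GL}.

\begin{lemma}\label{theta}
A primitive Hecke character of $K$ is determined by its newform.
\end{lemma}

\begin{proof}
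Let $p\nmid N$ split as $\gp\gpc$. The roots of $X^2-a_pX+a_p^2-a_{p^2}$ are
$\psi(\gp)$ and $\psi(\gpc)$, and \eqref{basic} tells which is which. The
quotient of two Hecke characters with the same newform is thus a ray class
character that is trivial on almost all split primes. Hence it is trivial.
\end{proof}

It follows that the newforms ${}^\sigma f$, $\sigma\in\Phi$, are distinct.
Therefore they are a basis of $V$, and $E=K\cdot E_f$. For $x\in E$, let $[x]$
be the linear operator on $V$ that multiplies ${}^\sigma f$ by ${}^\sigma x$.
It commutes with the action of $G_K$ on Fourier coefficients, and it is the
scalar $x$ if $x\in K$. To $h=\sum_\sigma c_\sigma\,{}^\sigma f$ we attach the
$K$-linear map $\ell_h\colon E\to\Qbar$,
$\ell_h(x)=\sum_\sigma c_\sigma\,{}^\sigma x$. Then
\begin{equation}\label{ell}
h=\sum_{(\ga,\gm)=1}\ell_h(\psi(\ga))\,q^{\Norm(\ga)}\,,\qquad
[x]h=\sum_{n\ge1}\ell_h(xa_n)\,q^n=\ell_h(x)\,q+\cdots .
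\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Recall from \cite{Sh73} that $A_f$ is a quotient of $J_1(N)$ over $\Q$ with
connected kernel, that the forms ${}^\nu f$, for $\nu\colon E_f\to\Qbar$, are a
basis of $\Omega^1(A_f)$, and that $E_f$ embeds in $\End^0_\Q(A_f)$ with $a$
acting on ${}^\nu f$ by~${}^\nu a$.

There is an element $\theta\in\End^0(A_f)$ that acts on $\Omega^1(A_f)$ as the
scalar $\sqrt\Delta$. This is due to Shimura \cite{Sh71,Sh73}; for completeness
we give a version of his argument. Put $D=|\Delta|$. The map $z\mapsto z+j/D$
induces a morphism $X_1(ND^2)\to X_1(N)$, hence a homomorphism
$t_j\colon J_1(ND^2)\to A_f$. Put
$$
s_1=\sum_{j\bmod D}\chi(j)\,t_j\,,\qquad
s_2=\sum_{i,j\bmod D}\chi(ij)\,t_{i+j}\,.
$$
By the formula for Gauss sums, $s_1^*$ and $s_2^*$ multiply the $n$-th Fourier
coefficient by $\chi(n)\sqrt\Delta$ and $\chi(n)^2\Delta$. Since $a_n=0$ when
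$\chi(n)=-1$, we get $s_2^*=\sqrt\Delta\,s_1^*$. By multiplicity one, the
${}^\nu f$ stay independent after the terms with $(n,D)>1$ are deleted. So
$s_1^*$ is injective and $s_1$ is surjective. Take $\theta=s_2s'$, where $s'$
is a right inverse of $s_1$ up to isogeny.

An endomorphism is determined by its action on differentials, so $\theta$ is
central and defined over $K$. Thus $K\otimes_\Q E_f$ acts on $A_f$ over $K$ up
to isogeny, and $k\otimes a$ multiplies ${}^\nu f$ by $k\,{}^\nu a$. Let $e$ be
the idempotent belonging to the factor $K\cdot E_f=E$ of this algebra. It fixes
${}^\nu f$ if $\nu$ extends to an element of $\Phi$, and kills it otherwise.
Hence $A=A_f/(1-e)A_f$ has $\Omega^1(A)=V$, and it inherits an action $\iota$
of $E$ with $\iota(x)^*=[x]$.

Write $A(\C)=\C^d/\Lambda$. As $\iota(K)$ acts on $\C^d$ by scalars,
$\Q\Lambda$ is a $K$-subspace of dimension~$d$. A $K$-basis of it is a
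$\C$-basis of $\C^d$, and so $A$ is isogenous to $(\C/\cO_K)^d$.
\end{proof}

Abelian subvarieties of $A_{/\C}$ are defined over $\Qbar$. Therefore elliptic
forms exist, and all elliptic quotients of $A$ have CM by $K$. Moreover, if $h$
is elliptic then so is every non-zero multiple of $[x]h$, for $x\in E^*$:
compose $\pi$ with an integer multiple of $\iota(x)$ and rescale~$\omega$.

\section{Galois action and the splitting field of $A$}

We need two classical facts. First, our model of $X_1(N)$ extends to a smooth
proper curve over $\Z[1/N]$, with $q$ as a formal parameter along the cusp
$\infty$ \cite[\S\S9.3, 12.3]{DI}. Second, on smooth curves over a perfect field
of characteristic $p$ there is the Cartier operator $\mathcal C$ on
differentials. It commutes with pullback, preserves regular differentials, and
is given in any formal parameter $q$ by
$$
\mathcal C\Big(\sum b_nq^n\,\frac{dq}q\Big)=\sum b_{np}^{1/p}\,q^n\,\frac{dq}q
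$$
(see \cite{Ca} and \cite[\S10]{Se}). The following consequence is well known;
it is the simplest of the congruences of Atkin--Swinnerton-Dyer, Cartier and
Honda.

\begin{lemma}\label{cartier}
Let $h=\pi^*\omega=\sum\gamma_nq^n$ be elliptic, with $\pi\colon A\to C'$ and
$\omega$ defined over a number field $F\supseteq K$. For almost every prime
$\gP$ of $F$, of residue characteristic $p$, the $\gamma_n$ are $\gP$-integral
and there is $\kappa\in\cO_F$ such that
$\gamma_{np}\equiv\kappa\,\gamma_n^p\pmod\gP$ for all $n$.
\end{lemma}

\begin{proof}
Let $\varphi\colon X_1(N)\to C'$ be the morphism induced by $\pi$, with base
point $\infty$. For almost all $\gP$, the curve $C'$ has good reduction,
$\varphi$ extends to the smooth models, and $\omega$ reduces to a non-zero
regular differential $\widetilde\omega$. Then the $\gamma_n$ are
$\gP$-integral. In genus one we must have
$\mathcal C\widetilde\omega=b\,\widetilde\omega$ for a constant $b$. Pulling
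back gives $\widetilde\gamma_{np}^{\,1/p}=b\,\widetilde\gamma_n$.
\end{proof}

Consider the following condition on a non-zero $h\in V$:
\begin{equation}\label{R}\tag{R}
[\psi'(\ga)]\,{}^\tau h\in\Qbar^*h\quad
\text{whenever $\tau\in G_K$ and $\ga\in I(\gmc)$ act in the same way on $L$.}
\end{equation}

\begin{proposition}\label{recip}
Every elliptic form satisfies \eqref{R}.
\end{proposition}

\begin{proof}
Let $h=\sum\gamma_nq^n$ be elliptic, fix $\tau$ and $\ga$ as in \eqref{R}, and
write $[\psi'(\ga)^{-1}]h=\sum\delta_nq^n$. We must show that this form is
proportional to ${}^\tau h$. So we fix $m,n\geq 1$ and prove that
\begin{equation}\label{minor}
\delta_m\,{}^\tau\gamma_n-\delta_n\,{}^\tau\gamma_m=0\,.
\end{equation}
Take $F$ as in Lemma~\ref{cartier}, Galois over $K$ and containing $L$ and
$\ell_h(E)$. By the Chebotarev theorem, infinitely many primes $\gP$ of $F$
have Frobenius $\tau|_F$ over $K$ and lie over a prime $\gp$ of $K$ of prime
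norm~$p$. Discarding finitely many, we may assume that Lemma~\ref{cartier}
applies, that $p$ is prime to $mnN$ and to $\ga$, and that the finitely
generated group $\ell_h(\cO_E)$ is $\gP$-integral. Since
$a_{np}=a_n\psi(\gp)+a_n\psi(\gpc)$, formula \eqref{ell} gives
$$
\gamma_{np}=\ell_h(a_n\psi(\gp))+\ell_h(a_n\psi(\gpc))\,.
$$
The first term lies in $\ell_h(\gp\cO_E)=\gp\,\ell_h(\cO_E)$, so it vanishes
modulo $\gP$. For the second, put $k=\psi(\gpc)\,\psi'(\ga)$. We have
$\psi(\gpc)\psi'(\gp)\in K^*$ by \eqref{choice} and \eqref{basic}, and
$\ga\gp^{-1}\in P$. Hence $k\in K^*$, and the second term equals $k\delta_n$.
By Lemma~\ref{cartier},
$$
k\,\delta_n\equiv\gamma_{np}\equiv\kappa\,\gamma_n^p
\equiv\kappa\,{}^\tau\gamma_n\pmod\gP\,.
$$
The same holds for $m$, with the same $k$ and $\kappa$. As $k$ generates
$\gpc\ga$, it is a unit at~$\gP$. Thus the left side of \eqref{minor} vanishes
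modulo infinitely many primes, and so it is zero.
\end{proof}

This is the only place where we reduce modulo primes. From now on, fix a
$K$-basis $x_1,\dots,x_d$ of $E$ with $\iota(x_i)\in\End(A)$.

\begin{lemma}\label{linear}
Let $h=\sum\gamma_nq^n$ satisfy \eqref{R}. Then:
\begin{itemize}
\item[(i)] $\gamma_1\ne0$, and $h/\gamma_1\in L[[q]]$;
\item[(ii)] the forms $[x_i]h$ are a basis of $V$, and $[x]h\in\Qbar h$ only if
$x\in K$;
\item[(iii)] every $h'$ satisfying \eqref{R} is proportional to $[x]h$ for some
$x\in E^*$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Each form $[\psi'(\ga)^{-1}]h$ is a multiple of a conjugate of $h$. If
$\gamma_1=0$, its first coefficient $\ell_h(\psi'(\ga)^{-1})$ therefore
vanishes. The values of $\psi'$ span $E$, so $\ell_h=0$ and $h=0$, which is
excluded. Taking $\ga=\cO_K$ in \eqref{R} shows that $\Gal(\Qbar/L)$ fixes
$h/\gamma_1$.

(ii) Write $h=\sum c_\sigma\,{}^\sigma f$. By \eqref{R}, the non-empty set
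$\{\sigma\colon c_\sigma\neq0\}$ is stable under $G_K$, so it is all of $\Phi$.
Hence the matrix $(c_\sigma\,{}^\sigma x_i)$ is invertible. Also,
$[x]h\in\Qbar h$ forces all the ${}^\sigma x$ to be equal.

(iii) Write $h'=\sum b_i\,[x_i]h$, and rescale $h'$ so that some $b_i$ is $1$.
Let $\tau\in G_K$, choose $\ga$ as in \eqref{R}, and let
$[\psi'(\ga)]\,{}^\tau h=c\,h$. Then
$[\psi'(\ga)]\,{}^\tau h'=c\sum{}^\tau b_i\,[x_i]h$. This is proportional to
$h'$, so ${}^\tau b_i=b_i$ for all $i$. Thus all $b_i$ lie in $K$, and
$h'=[\,\sum b_ix_i]\,h$.
\end{proof}

\begin{cor}\label{criterion}
A non-zero form in $V$ is elliptic if and only if it satisfies \eqref{R}. The
elliptic directions in $V$ form a single orbit under $E^*$.
\end{cor}

\begin{proof}
There is an elliptic form $h$, and it satisfies \eqref{R}. By
Lemma~\ref{linear}~(iii), every form satisfying \eqref{R} is a multiple of some
$[x]h$, and so it is elliptic. The converse is Proposition~\ref{recip}.
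\end{proof}

Put $V_L=V\cap L[[q]]$. The operators
$R_\ga v=[\psi'(\ga)]\,{}^\ga v$ define a semilinear action of $I(\gmc)$ on
$V_L$. By Corollary~\ref{criterion} and Lemma~\ref{linear}~(i), a normalized
form $h$ is elliptic if and only if there is a map
$\lambda\colon I(\gmc)\to L^*$ such that
\begin{equation}\label{eigen}
h\in V_L\qquad\text{and}\qquad
R_\ga h=\lambda(\ga)\,h\quad\text{for all }\ga\in I(\gmc)\,.
\end{equation}
Such a map is determined by $h$, and it lies in $[A]$. Indeed,
$R_{\ga\gb}h=R_\ga(\lambda(\gb)h)={}^\ga\lambda(\gb)\,\lambda(\ga)\,h$, and for
$\ga\in P$ the operator $R_\ga$ is the scalar $\psi'(\ga)$.

\begin{proof}[Proof of Theorem~\ref{thmB}]
(i) Let $h=\pi^*\omega$ be any normalized elliptic form, and let $B$ be the
identity component of $\ker\pi$. The tangent space of $B$ is the hyperplane
killed by $h\in V_L$. In characteristic zero an abelian subvariety is
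determined by its tangent space, so $B$ is defined over~$L$. Thus
$h=\pi_h^*\omega_h$, where $\pi_h\colon A\to C_h=A/B$ and $\omega_h$ are defined
over~$L$. By Lemma~\ref{linear}~(ii), the homomorphism
\begin{equation}\label{isog}
(\pi_h\circ\iota(x_i))_{1\le i\le d}\colon A\longrightarrow C_h^{\,d}
\end{equation}
is bijective on differentials, so it is an isogeny over $L$.

The ring $\End(C_h)$ is an order $\Z+r\cO_K$. Its elements multiply $\omega_h$
by scalars in $K$, so they are defined over $L$. The quotient of $C_h$ by its
$r\cO_K$-torsion is then a curve $C$ as required: if $C_h(\C)=\C/\Lambda$, its
lattice is the $\cO_K$-module $\{z\colon r\cO_Kz\subseteq\Lambda\}$. Finally, if
$A$ is $L$-isogenous to $C^d$, then every $C_h$ is $L$-isogenous to $C$.
Composing $\pi_h$ with such an isogeny does not change its direction.

(ii) By (i), all endomorphisms of $A$ are defined over $L$. Suppose that
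$\tau\in G_K$ fixes them all. Then it fixes $B$, which is the image of an
endomorphism, and so it fixes $h$. For $\ga$ as in \eqref{R},
Lemma~\ref{linear}~(ii) gives $\psi'(\ga)\in K$. So $\tau$ is trivial on $L$.

Now let $\phi\in\End_K^0(A)$. By \eqref{isog}, $\pi_h\circ\phi$ is a $K$-linear
combination of the $\pi_h\circ\iota(x_i)$, so $\phi^*h=[x]h$ for some $x\in E$.
Then $\phi^*-[x]$ kills all $G_K$-conjugates of $h$. These span $V$, by
\eqref{R} and Lemma~\ref{linear}~(ii). Hence $\phi=\iota(x)$.

(iii) The set $[A]$ is non-empty by \eqref{eigen}, and it is stable under
multiplication by coboundaries. The quotient of two of its elements is a
one-cocycle of $\Gal(L/K)$, hence a coboundary by Hilbert's Theorem~90.
\end{proof}

\section{From one-cocycles to elliptic directions}

It remains to solve \eqref{eigen} for $h$ in terms of $\lambda$. Note that the
cocycle relation gives
\begin{equation}\label{inverse}
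{}^{\ga^{-1}}\lambda(\ga)=\lambda(\ga^{-1})^{-1}\,.
\end{equation}

\begin{proposition}\label{solve}
Let $\lambda\in[A]$, and let $h\in V$ be normalized. Then \eqref{eigen} holds
if and only if $h=h_\lambda$.
\end{proposition}

\begin{proof}
Assume \eqref{eigen}. Conjugating by $\ga^{-1}$, and then taking first
coefficients, we get
\begin{equation}\label{values}
[\psi'(\ga)]h={}^{\ga^{-1}}\lambda(\ga)\,{}^{\ga^{-1}}h\,,\qquad
\ell_h(\psi'(\ga))={}^{\ga^{-1}}\lambda(\ga)\,.
\end{equation}
Write $h=\sum_{\nu\in\Phi}c_\nu\,{}^\nu f$. The character
${}^\nu\psi'/{}^\sigma\psi'$ of $I(\gmc)/P$ is trivial only for $\nu=\sigma$.
Hence
$$
g_\sigma(\lambda)=\sum_{\nu\in\Phi}c_\nu\sum_{\ga\in I(\gmc)/P}
\frac{{}^\nu\psi'(\ga)}{{}^\sigma\psi'(\ga)}=[L:K]\,c_\sigma\,,
$$
that is, $h=h_\lambda$.

For the converse, consider the operators $S_\ga=\lambda(\ga)^{-1}R_\ga$ on
$V_L$. Since $\lambda\in[A]$, they satisfy $S_\ga S_\gb=S_{\ga\gb}$ and are
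trivial for $\ga\in P$. So they define an action of the finite group
$I(\gmc)/P$. The form $t=\sum_\sigma{}^\sigma f$ has coefficients in $K$, and
by \eqref{inverse}
$$
S_{\ga^{-1}}t=\sum_{\sigma\in\Phi}
\frac{{}^{\ga^{-1}}\lambda(\ga)}{{}^\sigma\psi'(\ga)}\;{}^\sigma f\,.
$$
Thus $h_\lambda$ is the average of $t$ under this action. It therefore lies in
$V_L$ and is fixed by every $S_\ga$, which is \eqref{eigen}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Part (1) follows from Proposition~\ref{recip} and Lemma~\ref{linear}~(i).

By Theorem~\ref{thmB}~(i), condition (2)(i) says that $h$ is elliptic, that is,
that \eqref{eigen} holds for some $\lambda\in[A]$. By Proposition~\ref{solve},
this means $h=h_\lambda$. The first coefficient of $h_\lambda$ is
$\tr_\Phi(\lambda)/[L:K]$, so the trace condition only says that $h_\lambda$ is
normalized. This proves~(2).

In (3), uniqueness follows from \eqref{eigen}, the formula for
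$\iota(\psi'(\ga))^*h$ is in \eqref{values}, and the last assertion is
Corollary~\ref{criterion}. By \eqref{ell}, the $q$-expansion is given by the
numbers $\ell_h(\psi(\ga))$. If $\psi'=\psi$, they are in \eqref{values}. If
$\psi'=\psi_c$, then $\psi(\ga)=\Norm(\ga)\,\psi'(\gac^{\,-1})$ by
\eqref{basic}, and so \eqref{values} and \eqref{inverse} give
$\ell_h(\psi(\ga))=\Norm(\ga)/\lambda(\gac)$.
\end{proof}

\section{The choice of $\psi'$ for non-trivial Nebentypus}

We now compare our statement with that of \cite{GL} when $K\not\subseteq E_f$.

\begin{proof}[Proof of Theorem~\ref{thmD}]
The fields $K$ and $E_f$ are linearly disjoint, so complex conjugation on $E_f$
extends to some $\rho\in\Phi$. The newform of $\psi_c$ is
$\sum\overline{a_n}\,q^n={}^\rho f$. By Lemma~\ref{theta}, we have
$\psi_c={}^\rho\psi$. Hence $\gm=\gmc$, and $\psi(\ga)\in K$ if and only if
$\psi_c(\ga)\in K$, in which case the two values agree. So both characters give
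the same $L$ and $[A]$.

Every ray class contains an integral ideal $\ga$ prime to $N$. For such an
ideal, \eqref{basic} gives
$$
\frac{\psi(\ga)}{\psi_c(\ga)}=\frac{\psi(\ga\gac)}{\Norm(\ga)}
=\varepsilon(\Norm(\ga))\,.
$$
This is a root of unity in $E_f$, so it lies in $K$ if and only if it is
$\pm1$.

The averaging argument of Proposition~\ref{solve} uses only that $\psi'$ is a
homomorphism to $E^*$ whose values on $P$ lie in $K$ and agree with $\lambda$.
It therefore applies to $\psi$, allowed or not. So a normalized form
$h=h_\lambda$ computed with $\psi$ lies in $V_L$ and satisfies
$[\psi(\ga)]\,{}^\ga h=\lambda(\ga)h$. If $h$ is elliptic, then also
$[\psi_c(\ga)]\,{}^\ga h\in\Qbar^*h$ by Proposition~\ref{recip}. Hence
$[\psi(\ga)/\psi_c(\ga)]h\in\Qbar h$. By Lemma~\ref{linear}~(ii), $\psi/\psi_c$
has values in $K$, which means that $\psi$ is allowed. The assertion on level
$49$ is checked in the example below.
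\end{proof}

\begin{remark}
The discrepancy seems to come from \cite[Theorem~1.1~(iv)]{GL}, which we have
neither used nor reproved. There the Eichler--Shimura congruence is written
$T_p=\Frob_p+\langle p\rangle\Ver_p$. For the model on which $q$-expansions
detect rationality, with Hecke operators acting on cusp forms by pullback, it
reads $T_p=\Ver_p+\langle p\rangle\Frob_p$. This exchanges $\psi$ and $\psi_c$.
\end{remark}

\noindent\textbf{Example.} Let $K=\Q(\sqrt{-7})$ and $\gm=(\sqrt{-7})$. Let
$\psi_0((\alpha))=\alpha$, where the generator $\alpha$ is chosen to be a
square modulo $\gm$. Its newform $g=\sum b_nq^n=q+q^2-q^4+\cdots$ has rational
coefficients and is a differential on the elliptic curve $X_0(49)$. Let $\xi$
be a cubic character modulo $7$, and put
$\psi(\ga)=\psi_0(\ga)\,\xi(\Norm(\ga))$. Then $f=\sum\xi(n)b_nq^n$ has level
$49$ and Nebentypus $\xi^2$, and $E_f=\Q(\sqrt{-3})$ does not contain $K$.
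Since $2$ is a norm and $\xi^2(2)\ne\pm1$, the choice $\psi'=\psi$ is not
allowed.

Here an elliptic form can be written down independently of Section~3. Put
$\zeta=e^{2\pi i/7}$ and $u=\zeta^2-\zeta$. We have $L=\Q(\zeta)$ and
${}^\ga\zeta=\zeta^{\Norm(\ga)}$. The coefficient $b_n$ vanishes unless
$n\equiv1,2,4\pmod7$, and $V$ consists of the forms $\sum w(n)b_nq^n$, where
$w$ is a function modulo $7$ with $w(1)+w(2)+w(4)=0$. So $V$ contains
$$
h=\frac{g(z+2/7)-g(z+1/7)}u
=\sum_{(\ga,\gm)=1}\psi_0(\ga)\,\frac{{}^\ga u}{u}\,q^{\Norm(\ga)}
=q+(\zeta+\zeta^2)\,q^2+\cdots .
$$
This form is elliptic, because the maps $z\mapsto z+j/7$ induce morphisms
$X_1(49)\to X_0(49)$. It equals $\sum\Norm(\ga)\lambda(\gac)^{-1}q^{\Norm(\ga)}$
for $\lambda(\ga)=\psi_0(\ga)\,u/{}^\ga u$, in agreement with
Theorem~\ref{thmC} for $\psi'=\psi_c$. This is the cocycle used in
\cite[\S7]{GL}. The formula for $\psi'=\psi$ would give instead
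$\sum{}^{\ga^{-1}}\lambda(\ga)\,q^{\Norm(\ga)}
=q-(1+\zeta+\zeta^2)\,q^2+\cdots$.

\end{document}
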